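\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\numberwithin{equation}{section}
\newcommand{\statement}[2]{\vspace{0.4cm}\par{\bf #1}\par{\it #2}\par\vspace{0.4cm}}
\begin{document}

\title{Lagrangian formalism and integrability of the deformations of Whitham systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dubrovin--Zhang deformation of a Lagrangian Whitham system is written exactly as the Euler--Lagrange system of an action of first order in time. For the ``V-Gordon'' equation with a non-degenerate analytic potential well we prove that the deformation determines the potential up to scaling, and that it has an additional conservation law or symmetry precisely in the sine-Gordon, sinh-Gordon and Tzitz\'eica cases.
\end{abstract}

\section{Introduction.}

This paper deals with the deformations of Whitham systems introduced by A.Ya.~Maltsev in \cite{M1,M2}. The starting point is a Lagrangian system
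\begin{equation}\label{lagr}
\delta\iint{\cal L}(\bm\varphi,\bm\varphi_t,\bm\varphi_x,\dots)\,dx\,dt=0
\end{equation}
with a family of $m$-phase solutions
$\bm\Phi({\bf k}x+\bm\omega t+\bm\theta_0,{\bf U})$. The parameters
${\bf U}=({\bf k},\bm\omega)$ run over a connected open set ${\cal U}$. The function $\bm\Phi$ has period $2\pi$ in each phase $\theta^\alpha$, and $\langle\cdot\rangle$ denotes the mean over the phases.

Let $\bar{\cal L}_0({\bf k},\bm\omega)$ be the mean of ${\cal L}$ on $\bm\Phi$, and put
$$
{\bf I}_0=\partial\bar{\cal L}_0/\partial\bm\omega,\qquad
H_0=\bm\omega\cdot{\bf I}_0-\bar{\cal L}_0 .
$$
In the slow variables $X,T$ the Whitham system \cite{Wh} is
$$
{\bf k}_T=\bm\omega_X,\qquad
({\bf I}_0)_T+(\partial\bar{\cal L}_0/\partial{\bf k})_X=0 .
$$
We take it to be non-degenerate, that is, $\det\partial{\bf I}_0/\partial\bm\omega\ne0$.

Dispersive corrections to such systems go back to Ablowitz and Benney \cite{AB}. To describe their Dubrovin--Zhang form \cite{DZ}, give degree $n$ to $\partial_X^n{\bf U}$. Let ${\cal A}$ be the algebra of formal series $f=\sum_{n\ge0}f_{(n)}$, where $f_{(n)}$ is a polynomial in ${\bf U}_X,{\bf U}_{XX},\dots$ that is homogeneous of degree $n$ and has coefficients smooth in ${\bf U}$. The deformation of the Whitham system is a system
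\begin{equation}\label{def}
{\bf k}_T=\bm\omega_X,\qquad
\bm\omega_T=\sum_{n\ge1}\bm\sigma_{(n)}({\bf U},{\bf U}_X,\dots)
\end{equation}
for which (\ref{lagr}) has a formal solution
\begin{equation}\label{sol}
\bm\varphi=\bm\Psi({\bf S}+\bm\theta,{\bf U},{\bf U}_X,\dots),\qquad
\bm\Psi=\bm\Phi+\sum_{n\ge1}\bm\Phi_{(n)},
\end{equation}
with ${\bf S}_X={\bf k}$, ${\bf S}_T=\bm\omega$. This means that $\bm\Psi$ is periodic in $\bm\theta$ and satisfies the field equations identically when the derivatives in $t$ and $x$ are replaced by
$$
D_t=\bm\omega\cdot\partial_{\bm\theta}+\partial_T,\qquad
D_x={\bf k}\cdot\partial_{\bm\theta}+\partial_X ,
$$
where $\partial_T$ is computed from (\ref{def}). A change of variables ${\bf U}\to{\bf U}+(\mbox{terms of positive degree})$ is called a trivial transformation.

\statement{Definition 1.1.}{A conservation law of (\ref{def}) is a density $f\in{\cal A}$ with $\partial_Tf\in\partial_X{\cal A}$. It is additional if $f_{(0)}$ is not a constant linear combination of $1$, $k^\alpha$, $I_{0\alpha}$, ${\bf k}\cdot{\bf I}_0$ and $H_0$.}

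\statement{Definition 1.2.}{A symmetry of (\ref{def}) is a flow ${\bf U}_\tau=\sum_{n\ge1}\bm\zeta_{(n)}$ commuting with (\ref{def}). The flow is an approximate symmetry if the commutator vanishes in degrees $\le4$. In both cases it is additional if $\bm\zeta_{(1)}$ is not a constant linear combination of ${\bf U}_X$ and the Whitham flow.}

Approximate symmetries involve only $\bm\sigma_{(1)},\bm\sigma_{(2)},\bm\sigma_{(3)}$.

In \cite{M2} a Lagrangian for (\ref{def}) was obtained by averaging ${\cal L}$ on (\ref{sol}). Its Euler--Lagrange equation contains higher $T$-derivatives, which have to be eliminated recursively to recover (\ref{def}). For the ``V-Gordon'' equation
\begin{equation}\label{VG}
\varphi_{tt}-\varphi_{xx}+V'(\varphi)=0
\end{equation}
it was shown there that the even terms $\sigma_{(2l)}$ vanish, and $\sigma_{(3)}$ was expressed by quadratures. A Lorentz-invariant version was given in \cite{M3}. In \cite{M4} both Poisson brackets of the KdV equation were carried over to its deformed Whitham system by Dirac restriction, and the averaging of Lagrangian structures was discussed further.

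These papers do not decide when the deformation is integrable. The Whitham system of (\ref{VG}) gives no hint: it has two components, so it has infinitely many conservation laws and symmetries for every $V$. The Zhiber--Shabat classification \cite{ZS} of the equations (\ref{VG}) with higher symmetries does not give the answer either. A symmetry of (\ref{def}) is a formal series defined only on modulated waves, and there is no a priori reason for it to come from a symmetry of (\ref{VG}).

In this paper we first show that (\ref{def}) is exactly the Euler--Lagrange system of a canonical action of first order in $T$ (Theorem 2.1). We then consider (\ref{VG}) for waves in a non-degenerate well of an analytic potential, normalized by $V(0)=V'(0)=0$, $V''(0)=1$. Our main result is Theorem 5.1: {\it the deformation has an additional conservation law, or an additional symmetry, if and only if $V'(\varphi)$ is one of the functions}
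\begin{equation}\label{list}
\frac{\sin\beta\varphi}{\beta},\qquad
\frac{\sinh\beta\varphi}{\beta},\qquad
\frac{e^{2\beta\varphi}-e^{-\beta\varphi}}{3\beta}
\qquad(\beta\in\mathbb R,\ \beta\neq0).
\end{equation}
For even $V$ the term $\sigma_{(3)}$ already decides the question (Theorem 5.2). We also find the dispersion relation of the deformation in all orders (Proposition 3.1) and prove that the deformation determines $V$ up to scaling (Theorem 3.1).

Several ingredients are known. The canonical form of the undeformed Whitham system is due to Hayes \cite{Ha}. Theorem 2.1 is close to \cite{M4} and to the formal Darboux theorem \cite{Ge}, and serves here mainly as a tool. Dispersion relations were used as invariants of trivial transformations by Arsie and Lorenzoni \cite{AL}. Low-order integrability conditions for Hamiltonian deformations were studied by Dubrovin \cite{Du} and Yang \cite{Ya}. The commutation condition of Section 4 is the ``asymptotic integrability'' condition, which Shaykin and Kamchatnov \cite{SK,Ka} obtained from the motion of wave packets. We prove that a single additional symmetry forces this condition, and we find all potentials of our class that satisfy it. The last step, which fixes the Taylor coefficients of $V$ one at a time, parallels the argument from the absence of particle production in field theory \cite{Do}.

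\section{Lagrangian formalism of the first order.}

In this section $m$ and ${\cal L}$ are arbitrary, and the deformation (\ref{def})--(\ref{sol}) is taken as given, as in \cite{M2}. Integration by parts gives
$$
\delta{\cal L}=F_i\,\delta\varphi^i+D_t\Theta+D_x\Theta',
$$
where $F_i$ are the Euler--Lagrange expressions and $\Theta,\Theta'$ are linear in $\delta\bm\varphi$ and its derivatives.

Substitute (\ref{sol}). The variation then acts as $\delta{\bf S}\cdot\partial_{\bm\theta}+\delta$, where $\partial_X\delta{\bf S}=\delta{\bf k}$, $\partial_T\delta{\bf S}=\delta\bm\omega$, and $\delta$ commutes with $\partial_X$ and $\partial_T$. This operator commutes with $D_t$ and $D_x$. The $F_i$ vanish and all $\bm\theta$-derivatives have zero mean, so
\begin{equation}\label{basic}
\delta\langle{\cal L}\rangle=\partial_T\langle\Theta\rangle+\partial_X\langle\Theta'\rangle .
\end{equation}

Give degree $n-1$ to $\partial_X^n\delta{\bf S}$ and degree $n$ to $\partial_X^n\delta\bm\omega$. The coefficient of $\delta\bm\omega$ in the degree $0$ part of (\ref{basic}) shows that the degree $-1$ part of $\langle\Theta\rangle$ is ${\bf I}_0\cdot\delta{\bf S}$. By non-degeneracy we can locally use ${\bf I}={\bf I}_0$ in place of $\bm\omega$.

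Write $\simeq$ for equality modulo total $X$-derivatives and $\delta{\cal A}$. Suppose that in some variables $({\bf S},{\bf I})$
\begin{equation}\label{step}
\langle\Theta\rangle\simeq{\bf I}\cdot\delta{\bf S}+{\bf P}\cdot\delta{\bf S}+{\bf Q}\cdot\delta{\bf I},
\end{equation}
where the components of ${\bf P}$ and ${\bf Q}$ lie in ${\cal A}$ and contain only degrees $\ge n+1$ and $\ge n$ respectively. After integration by parts this holds with $n=0$. Put ${\bf I}'={\bf I}+{\bf P}$ and ${\bf S}'={\bf S}-{\bf Q}$. Since $-{\bf I}\cdot\delta{\bf Q}\simeq{\bf Q}\cdot\delta{\bf I}$, we get
$$
\langle\Theta\rangle\simeq{\bf I}'\cdot\delta{\bf S}'+{\bf P}\cdot\delta{\bf Q}.
$$
The map $({\bf k},{\bf I})\to({\bf k}-{\bf Q}_X,{\bf I}+{\bf P})$ is a trivial transformation, hence invertible. The remainder ${\bf P}\cdot\delta{\bf Q}$ has degree $\ge2n+1$. Thus (\ref{step}) holds in the new variables with $2n+1$ in place of $n$.

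The iteration stabilizes in every degree. In the limit we obtain variables ${\bf S}',{\bf I}$ with
$\langle\Theta\rangle={\bf I}\cdot\delta{\bf S}'+\delta G+\partial_X(\dots)$ for some $G\in{\cal A}$. Define
$$
H={\bf I}\cdot{\bf S}'_T+\partial_TG-\langle{\cal L}\rangle\in{\cal A},
$$
where the $T$-derivatives are computed from ${\bf S}_T=\bm\omega$ and (\ref{def}). Then (\ref{basic}) becomes
$$
\delta H={\bf S}'_T\cdot\delta{\bf I}-{\bf I}_T\cdot\delta{\bf S}'+\partial_X(\dots),
$$
and the variational derivatives of $H$ can be read off. We have proved the following Theorem.

\statement{Theorem 2.1.}{Locally in ${\cal U}$ there is an invertible change of variables $({\bf S},\bm\omega)\to({\bf S}',{\bf I})$, with the components of ${\bf S}'-{\bf S}$ and ${\bf I}={\bf I}_0+\dots$ in ${\cal A}$, which takes the deformed Whitham system to
$$
{\bf S}'_T=\frac{\delta H}{\delta{\bf I}},\qquad
{\bf I}_T=\partial_X\frac{\delta H}{\delta{\bf k}'},\qquad{\bf k}'={\bf S}'_X ,
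$$
where $H=H_0+\dots\in{\cal A}$. These are exactly the Euler--Lagrange equations of the action $\iint({\bf I}\cdot{\bf S}'_T-H)\,dX\,dT$.}

In particular (\ref{def}) is Hamiltonian with the constant bracket
$\{k'^\alpha(X),I_\beta(\tilde X)\}=\delta^\alpha_\beta\,\delta'(X-\tilde X)$.
A conservation law $f$ therefore generates a commuting flow
${\bf k}'_\tau=\partial_X\,\delta f/\delta{\bf I}$, ${\bf I}_\tau=\partial_X\,\delta f/\delta{\bf k}'$.
The leading term of this flow is given by the Hessian of $f_{(0)}$ in $({\bf k},{\bf I}_0)$. The Hessians of ${\bf k}\cdot{\bf I}_0$ and $H_0$ give the translation in $X$ and the Whitham flow. This yields:

\statement{Corollary 2.1.}{An additional conservation law of (\ref{def}) generates an additional symmetry.}

\section{The deformation for the ``V-Gordon'' equation and Hill's equation.}

From now on $V$ is real analytic on an interval, with $V(0)=V'(0)=0$ and $V''(0)=1$. Any non-degenerate minimum takes this form after shifts and a rescaling of $x,t$. We write $V_j=V^{(j)}(0)$.

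Let $0<E<E_*$ be the energies of the closed orbits of $\varphi_{tt}+V'(\varphi)=0$ that surround the equilibrium $0$ and no other. Let $\rho(E)$ be their frequency and $\Phi(\rho t,E)$ the corresponding solution, chosen even in $t$. The action $J=\rho\langle\Phi_\theta^2\rangle$ satisfies $dE/dJ=\rho$. We assume that $\rho$ is not constant, since otherwise $k$ and $\omega$ are not independent parameters.

The one-phase solutions are $\Phi(kx+\omega t+\theta_0,E)$ with $\omega=\rho\cosh\eta$, $k=-\rho\sinh\eta$. For ${\cal L}=(\varphi_t^2-\varphi_x^2)/2-V$ we have
\begin{equation}\label{dens}
\bar{\cal L}_0=\rho J-E,\qquad I_0=J\cosh\eta,\qquad H_0=E+\rho J\sinh^2\eta .
\end{equation}
Put
$$
u=\ln J,\qquad c^2=\frac{d\ln\rho}{du}=J\frac{d\rho}{dE}.
$$
Then $\partial I_0/\partial\omega=J(\cosh^2\eta-c^2\sinh^2\eta)/(\rho c^2)$. For ${\cal U}$ we take any domain, however small, where $c\ne0$ and $\partial I_0/\partial\omega\ne0$.

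The Whitham system has the known form of relativistic hydrodynamics (see, e.g., \cite{Ka2}):
$$
(J\cosh\eta)_T+(J\sinh\eta)_X=0,\qquad(\rho\sinh\eta)_T+(\rho\cosh\eta)_X=0 .
$$
Equivalently, $r^\pm_T+v_\pm r^\pm_X=0$, where
\begin{equation}\label{riem}
r^\pm=\eta\pm\int c\,du,\quad
v_\pm=\frac{\sinh\eta\pm c\cosh\eta}{\cosh\eta\pm c\sinh\eta},\quad
\partial_\pm\equiv\frac{\partial}{\partial r^\pm}=\frac12\Big(\partial_\eta\pm\frac1c\,\partial_u\Big).
\end{equation}
Hyperbolicity will not be needed. If $c^2<0$, then $\partial_\pm$ are commuting complex vector fields and all formulas keep their meaning.

Let us recall from \cite{M2} why the deformation exists on ${\cal U}$. In degree $n$ one has to solve
$$
\big(\rho^2\partial_\theta^2+V''(\Phi)\big)\Phi_{(n)}
=-(2\omega\Phi_{\theta\omega}+\Phi_\theta)\,\sigma_{(n)}+(\mbox{known terms}).
$$
The operator on the left is self-adjoint. Its periodic kernel is spanned by $\Phi_\theta$, because the second solution, the $E$-derivative of $\Phi(\rho t,E)$, is not periodic when $c\neq0$. In the solvability condition $\sigma_{(n)}$ has the non-zero coefficient $-\partial I_0/\partial\omega$. This fixes $\sigma_{(n)}$, and the normalization $\langle\Phi_\theta\Phi_{(n)}\rangle=0$ fixes $\Phi_{(n)}$.

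Now consider Hill's equation
\begin{equation}\label{hill}
\rho^2\psi_{\theta\theta}+\big(\lambda+V''(\Phi)\big)\psi=0 ,
\end{equation}
and let $\Delta(\lambda,E)$ be the trace of its monodromy matrix. It is entire in $\lambda$ and analytic in $E$.

We need its behaviour at $E=0$. Introduce the analytic coordinate $y=\varphi+O(\varphi^2)$ by $V=y^2/2$, and put $p(y)=d\varphi/dy$, $E=a^2/2$. On the orbit we have $y=a\cos\vartheta$ and $dt=p\,d\vartheta$. Since $V'=y/p$,
\begin{equation}\label{abel}
\frac{2\pi}{\rho}=\int_0^{2\pi}p(a\cos\vartheta)\,d\vartheta,\qquad
\frac{2\pi}{\rho}\langle V''(\Phi)\rangle=\int_0^{2\pi}\Big(\frac yp\Big)'(a\cos\vartheta)\,d\vartheta .
\end{equation}
Place $\theta=0$ at $y=a$. Then $\Phi=a\cos\theta+O(a^2)$ is analytic in $a$, and the change $a\to-a$ shifts $\theta$ by $\pi$. Hence $\rho$, $J$, $c^2$ and $\Delta$ are analytic in $E$ at $E=0$, and
$$
\Delta(\lambda,0)=2\cos2\pi\sqrt{\lambda+1},\qquad
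\partial_u=(E+O(E^2))\,\partial_E,\qquad c^2=\kappa E+O(E^2).
$$
Here $\kappa$ is the classical frequency shift of an anharmonic oscillator \cite[\S28]{LL}:
\begin{equation}\label{kappa}
\kappa=\rho'(0)=\frac{V_4}{8}-\frac{5V_3^2}{24}.
\end{equation}

For $n\ge1$ put $\lambda_n=n^2/4-1$. By the implicit function theorem, the equation
\begin{equation}\label{Fn}
2\cos\big(2\pi\sqrt{F_n}/\rho\big)=(-1)^n\Delta(\lambda,E)
\end{equation}
defines an analytic function $F_n(\lambda,E)$ near $(\lambda_n,0)$ with
\begin{equation}\label{Fn0}
F_n(\lambda,0)=\big(\sqrt{\lambda+1}-n/2\big)^2=(\lambda-\lambda_n)^2/n^2+\dots
\end{equation}
The periodic solution $\Phi_\theta$ gives $\Delta(0,E)=2$. So $F_2$ is defined near $\lambda=0$ for all $0\le E<E_*$, and $F_2(0,E)=0$.

Let us linearize (\ref{def}) at a constant state. Since $v_+\ne v_-$, there are two modes $\delta S=e^{i(\xi X-\nu T)}$, whose frequencies are formal series $\nu=\nu_\pm(\xi)=v_\pm\xi+\dots$ The corresponding variation of (\ref{sol}) is $\chi\,\delta S$, where $\chi=\Phi_\theta+O(\xi)$ is a formal series with periodic coefficients. It satisfies the linearization of (\ref{VG}). In terms of
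\begin{equation}\label{boost}
q=\xi\cosh\eta-\nu\sinh\eta,\qquad W=\nu\cosh\eta-\xi\sinh\eta
\end{equation}
we have
$$
(\omega\partial_\theta-i\nu)^2-(k\partial_\theta+i\xi)^2=(\rho\partial_\theta-iW)^2+q^2 .
$$
So $e^{-iW\theta/\rho}\chi$ is a non-zero formal solution of (\ref{hill}) with $\lambda=q^2$ and multiplier $e^{-2\pi iW/\rho}$. The monodromy matrix has determinant $1$, and therefore
\begin{equation}\label{floq}
2\cos(2\pi W/\rho)=\Delta(q^2,E).
\end{equation}
By (\ref{riem}), $q=\xi/(\cosh\eta\pm c\sinh\eta)+\dots$ and $W=\pm cq+\dots$ Together with (\ref{Fn0}) this proves:

\statement{Proposition 3.1.}{The series $\nu_\pm(\xi)$ converge. In the variables (\ref{boost}) they are the two branches of
$$
W^2=F_2(q^2,E)=c^2q^2+b(E)\,q^4+\dots,\qquad b(0)=1/4 .
$$
In particular $\nu_\pm=v_\pm\xi\pm b\,\xi^3/\big(2c(\cosh\eta\pm c\sinh\eta)^4\big)+\dots$}

A trivial transformation conjugates the linearizations at constant states, so it preserves $\nu_\pm$ (cf.\ \cite{AL}). Since $b\not\equiv0$, the term $\sigma_{(3)}$ can never be removed by such a transformation.

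Suppose now that the deformations for two potentials $V$ and $\tilde V$ are related by a trivial transformation on some domain. Then $c^2$ is the same function of $\rho$ for both, so $\tilde J/J$ is constant. Replacing $\tilde V(\varphi)$ by $\gamma^{-2}\tilde V(\gamma\varphi)$ does not change the deformation and multiplies $\tilde J$ by $\gamma^{-2}$. We may thus assume that $\tilde J=J$.

Then $\tilde E=E+e$ with a constant $e$, say $e\ge0$. Continuing the identity $\tilde J(E+e)=J(E)$ analytically to $E\to0$ gives $e=0$. By (\ref{floq}) and analyticity, $\tilde\rho=\rho$ and $\tilde\Delta=\Delta$ for all $\lambda$ and all small $E$. As $\lambda\to+\infty$ one has the standard expansion \cite{MW}
$$
\Delta=2\cos\frac{2\pi\sqrt\lambda}{\rho}
-\frac{2\pi\langle V''(\Phi)\rangle}{\rho\sqrt\lambda}\,\sin\frac{2\pi\sqrt\lambda}{\rho}+O(\lambda^{-1}).
$$
Hence both integrals (\ref{abel}) agree for the two potentials.

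The rest follows the argument used for the semiclassical inverse problem in \cite{CV,GW}. Expanding (\ref{abel}) in $a$, we see that the even parts of $p$ and $1/p$ are determined. They give the sum and the product of $p(y)$ and $p(-y)$, and so the square of the odd part of $p$. By analyticity $\tilde p(y)=p(\pm y)$ with a fixed sign, which means $\tilde V(\varphi)=V(\pm\varphi)$. We obtain:

\statement{Theorem 3.1.}{The deformed Whitham systems of $V$ and $\tilde V$ are related by a trivial transformation on some domain if and only if $\tilde V(\varphi)=\gamma^{-2}V(\gamma\varphi)$ near $0$ for some real $\gamma\ne0$.}

The undeformed system depends only on the even part of $p$, so it is shared by an infinite-dimensional family of potentials.

\section{The symmetries of the deformed system.}

Take the branch $W(q,u)=cq+bq^3/(2c)+\dots$ and put
$$
D=\partial_u+q\,\partial_q,\qquad N=DW-c^2W,\qquad M=c^2-W_q^2,
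$$
\begin{equation}\label{obstr}
Y=M/N,\qquad{\cal E}=DY+Y+W_{qq}.
\end{equation}
We will show that ${\cal E}$ is an obstruction to additional symmetries.

Let us first find its leading term. Put $\Gamma=(c^2)_u+2c^2(1-c^2)$. If $c^2=\kappa_lE^l+\dots$ with $\kappa_l\neq0$, then $\Gamma=(l+2)\kappa_lE^l+\dots$, so $\Gamma\not\equiv0$. We work on the dense open subset of ${\cal U}$ where $b\,\Gamma\ne0$. There
$$
N=\frac{\Gamma}{2c}\,q+\dots,\qquad M=-3bq^2+\dots,\qquad
Y=Y_1q+\dots,\quad Y_1=-\frac{6cb}{\Gamma}.
$$
The coefficient of $q$ in ${\cal E}$ is
$(Y_1)_u+2Y_1+3b/c=(Y_1)_u+(1+c^2-c_u/c)Y_1$.
Since $(\rho J)_u=(1+c^2)\rho J$, this gives
\begin{equation}\label{lead}
{\cal E}=-\frac{6c}{\rho J}\Big(\frac{\rho Jb}{\Gamma}\Big)_u\,q+O(q^3).
\end{equation}

Let now $\partial_\tau$ be a symmetry. Write both flows in the variables $r^\pm$, and let $\hat L$, $\hat L'$ be the linearizations of their right-hand sides on an arbitrary state. Linearizing the commutation relation gives
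\begin{equation}\label{zc}
[\partial_T-\hat L,\ \partial_\tau-\hat L']=0 .
\end{equation}
Pass to symbols by $\partial_X\to i\xi$. Write $L=L_0+L_1+\dots$, where $L_d$ is a formal series in $\xi$ whose coefficients have degree $d$. Up to coefficients of degree $\ge2$, the product $\hat L\hat L'$ has the symbol $LL'-iL_\xi\,\partial_XL'$.

We have $L_0=-i\xi\,({\rm diag}(v_+,v_-)+O(\xi))$, so $L_0$ is diagonalized by a matrix series $1+O(\xi)$ depending on $r^\pm$. Conjugate (\ref{zc}) by the operator with this symbol. After that $L_0=-i\,{\rm diag}(\nu_+,\nu_-)$.

The degree $0$ part of (\ref{zc}) is $[L_0,L_0']=0$. Hence $L'_0=-i\,{\rm diag}(\mu_+,\mu_-)$ with $\mu_\pm=w_\pm\xi+\dots$, and the symmetry begins with $r^\pm_\tau+w_\pm r^\pm_X=0$. In degree $1$ the matrices $[L_0,L_1']$ and $[L_1,L_0']$ have zero diagonal. Each pair $(\nu,\mu)=(\nu_\pm,\mu_\pm)$ therefore satisfies, in degree $1$,
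$$
\mu_T-\nu_\tau+\nu_\xi\mu_X-\mu_\xi\nu_X=0 .
$$
The coefficients of $r^j_X$ give
\begin{equation}\label{sym}
(v_j-\nu_\xi)\,\partial_j\mu=(w_j-\mu_\xi)\,\partial_j\nu,\qquad j=\pm .
\end{equation}

Define functions $A,B$ on ${\cal U}$ by $w_\pm=A+Bv_\pm$. The symmetry is additional exactly when $A$ and $B$ are not both constant. The terms of order $\xi$ in (\ref{sym}) are Tsarev's relations \cite{Ts}, which now read
\begin{equation}\label{ts}
\partial_-A+v_+\partial_-B=0,\qquad\partial_+A+v_-\partial_+B=0 .
\end{equation}

Take $(\nu,\mu)=(\nu_+,\mu_+)$ and introduce
$$
g=\mu-A\xi-B\nu=O(\xi^2),\qquad
\nabla_j=\partial_j+h_j\partial_\xi,\qquad h_j=\frac{\partial_j\nu}{v_j-\nu_\xi}.
$$
By Proposition 3.1, $h_+=O(\xi^{-1})$ and $h_-=O(\xi)$ are Laurent series. Equation (\ref{sym}) takes the form
\begin{equation}\label{geq}
\nabla_jg=-\xi\,\partial_jA-\nu\,\partial_jB .
\end{equation}
We have $\nabla_j\xi=h_j$, $\nabla_j\nu=v_jh_j$, and $[\nabla_+,\nabla_-]=K\partial_\xi$ for some Laurent series $K$. Cross-differentiation of (\ref{geq}) and the relations (\ref{ts}) give
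\begin{equation}\label{Kg}
Kg_\xi=-h_+(\partial_-A+v_+\partial_-B)+h_-(\partial_+A+v_-\partial_+B)=0 .
\end{equation}

Let us compute $K$ in the coordinates $(u,\eta,q)$. By (\ref{boost}), the relation $\nabla_\pm\nu=v_\pm\nabla_\pm\xi$ is equivalent to
$$
\nabla_\pm W+q\,\nabla_\pm\eta=\pm c\,(\nabla_\pm q+W\,\nabla_\pm\eta).
$$
Here $\nabla_\pm\eta=1/2$ and $\nabla_\pm u=\pm1/(2c)$. Solving for $\nabla_\pm q$, we find
$$
\nabla_\pm q=\pm\frac1{2c}\Big(q+\frac{W_q\pm c}{Y}\Big).
$$
Therefore
$$
\nabla_++\nabla_-=\partial_\eta+Y^{-1}\partial_q,\qquad
c\,(\nabla_+-\nabla_-)=D+W_qY^{-1}\partial_q .
$$
The commutator of the second field with the first is $-Y^{-2}{\cal E}\,\partial_q$. Hence
\begin{equation}\label{K}
K\,\frac{\partial q}{\partial\xi}=-\frac{{\cal E}}{2cY^2}.
\end{equation}

Suppose that ${\cal E}\not\equiv0$. By analyticity, the series $K$ is then non-zero on a dense open subset of ${\cal U}$. There (\ref{Kg}) gives $g=0$. Since $\nu$ is not proportional to $\xi$, equation (\ref{geq}) gives $dA=dB=0$. By continuity $A$ and $B$ are constant on ${\cal U}$, so the symmetry is not additional.

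Consider next an approximate symmetry. Then (\ref{zc}) holds modulo terms $\xi^n$ with coefficients of degree $d$, where $n+d\ge5$. So $L'_0$ is diagonal modulo $\xi^4$, and (\ref{sym}) holds modulo $\xi^4$. The error in (\ref{geq}) is $O(\xi^2)$ for $j=+$ and $O(\xi^4)$ for $j=-$. The field $\nabla_+$ lowers the order in $\xi$ by at most two, and $\nabla_-$ does not lower it. Thus (\ref{Kg}) is replaced by $Kg_\xi=O(\xi^2)$.

If $\rho Jb/\Gamma$ is not constant, then by (\ref{lead}) and (\ref{K}) the series $K$ has order exactly $\xi^{-1}$ on a dense open set. There $g=O(\xi^4)$, and (\ref{geq}) gives $\partial_+A+v_+\partial_+B=0$. Together with (\ref{ts}) this means $\partial_+A=\partial_+B=0$. The other branch is obtained by $c\to-c$, which preserves $\rho Jb/\Gamma$, and it gives $\partial_-A=\partial_-B=0$. Again the symmetry is not additional.

If $\rho Jb/\Gamma$ is constant on ${\cal U}$, it is constant for all $E$. We have $\rho Jb=E/4+O(E^2)$ and $\Gamma=3\kappa E+O(E^2)$. So $\kappa\ne0$, and the constant equals $1/(12\kappa)$. We have proved:

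\statement{Proposition 4.1.}{If the deformed system has an additional approximate symmetry, then
\begin{equation}\label{first}
\kappa\ne0,\qquad\Gamma=12\,\kappa\,\rho Jb .
\end{equation}
If it has an additional symmetry, then (\ref{first}) holds and ${\cal E}\equiv0$.}

\section{The potentials with additional symmetries.}

Assume that there is an additional symmetry. After multiplication by $N^2$ the equation ${\cal E}=0$ becomes
\begin{equation}\label{poly}
(DM+M)\,N-M\,DN+W_{qq}N^2=0 .
\end{equation}
So far it is known only for small $q$ and for $E$ in some interval. We continue it to the resonances of Hill's equation.

Put $z=W/\rho$. Since $D\rho=c^2\rho$, we have $N=\rho\,Dz$ and $W_q=\rho z_q$. The left-hand side of (\ref{poly}) thus contains only derivatives of $z$, and it is odd in $z$. For any branch of (\ref{floq}),
$$
dz=-\frac{d\Delta}{4\pi\sin2\pi z},\qquad\sin^22\pi z=1-\frac{\Delta^2}{4}.
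$$
Multiplied by $\sin^52\pi z$, the left-hand side of (\ref{poly}) is therefore a polynomial in $q$, $\Delta$ and the derivatives of $\Delta$, with coefficients analytic in $E$. This expression does not depend on the branch and is analytic on $\mathbb C\times(0,E_*)$, so it vanishes identically.

Hence (\ref{poly}) holds for every branch of (\ref{floq}) wherever $\Delta^2\neq4$. By (\ref{Fn}), $\sqrt{F_n}+n\rho/2$ is such a branch, and a constant shift of $z$ has no effect. We conclude that (\ref{poly}) holds for $W=\sqrt{F_n(q^2,E)}$ wherever $F_n\ne0$.

Fix $n\ne2$, so that $\lambda_n\ne0$, and write $F=F_n$. In the variable $\lambda=q^2$ we have $D=\partial_u+2\lambda\partial_\lambda$, and for $W=\sqrt F$
$$
N=\frac{R}{2\sqrt F},\qquad R=DF-2c^2F,\qquad M=c^2-\frac{\lambda F_\lambda^2}{F}.
$$
By (\ref{Fn0}), $R(\lambda,0)=2\lambda F_\lambda(\lambda,0)$ has a simple zero at $\lambda_n$. So $R$ vanishes on an analytic curve $\lambda=\ell(E)$ with $\ell(0)=\lambda_n$. Along this curve $DR\to8\lambda_n^2/n^2\ne0$ as $E\to0$.

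Put $f(E)=F(\ell(E),E)$. Then $f(0)=0$ and $f'(0)=F_E(\lambda_n,0)$. The equation $R=0$ gives on the curve
\begin{equation}\label{fu}
f_u-2c^2f=(\ell_u-2\ell)\,F_\lambda .
\end{equation}
There are two cases.

I) $f\equiv0$. Then $F_E(\lambda_n,0)=0$. By (\ref{fu}), $\ell(E)$ is a double zero of $F(\cdot,E)$ for all small $E$.

II) $f=f_lE^l+\dots$ with $f_l\ne0$, $l\geq1$. For small $E>0$ we then have $N=0$ and $DN\ne0$ on the curve. Equation (\ref{poly}) forces $M=0$, that is, $c^2f=\ell F_\lambda^2$. With (\ref{fu}) this gives
$$
c^2f\,(\ell_u-2\ell)^2=\ell\,(f_u-2c^2f)^2 .
$$
Since $\kappa\neq0$, the lowest terms of the two sides are $4\kappa\lambda_n^2f_lE^{l+1}$ and $\lambda_nl^2f_l^2E^{2l}$. Hence $l=1$ and
\begin{equation}\label{caseII}
F_E(\lambda_n,0)=4\kappa\lambda_n\ne0 .
\end{equation}

The derivative $F_E(\lambda_n,0)$ can also be computed directly. Let $\psi_1,\psi_2$ be the solutions of (\ref{hill}) with initial data $(1,0)$ and $(0,1)$. The coefficient $V''(\Phi)$ is even in $\theta$, so $\psi_1(2\pi)=\psi_2'(2\pi)$ \cite{MW} and
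$$
\Delta^2-4=4\,\psi_1'(2\pi)\,\psi_2(2\pi).
$$
At $a=0$ each factor has a simple zero at $\lambda_n$. By (\ref{Fn}) and (\ref{Fn0}),
\begin{equation}\label{fact}
F_n=e_n(\lambda,a)\,(\lambda-\lambda_n^+(a))\,(\lambda-\lambda_n^-(a)),\qquad e_n(\lambda_n,0)=1/n^2,
\end{equation}
with analytic $e_n$ and $\lambda_n^\pm$. The numbers $\lambda_n^+$ and $\lambda_n^-$ are the Neumann and Dirichlet eigenvalues of $-\rho^2\partial_\theta^2-V''(\Phi)$ on $[0,2\pi]$. They are the edges of the $n$-th gap.

At $a=0$ the eigenfunctions are $\cos(n\theta/2)$ and $\sin(n\theta/2)$, with normalized squares $1\pm\cos n\theta$. Also $\rho=1+O(a^2)$ and $V''(\Phi)=1+V_3a\cos\theta+O(a^2)$. First-order perturbation theory gives
$\lambda_n^\pm=\lambda_n\mp\delta_{n1}V_3a/2+O(a^2)$, and so
$$
\partial_EF_n(\lambda_n,0)=-\tfrac12\,\delta_{n1}V_3^2 .
$$

For $n\ge3$ this excludes case II, so $\lambda_n^+\equiv\lambda_n^-$. For $n=1$ and $V_3\ne0$ it excludes case I. Then (\ref{caseII}) reads $V_3^2=6\kappa$, which by (\ref{kappa}) is $V_4=3V_3^2$. If $V_3=0$, then $V_4=8\kappa\ne0$. We can now state:

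\statement{Lemma 5.1.}{Suppose that the deformed system has an additional symmetry. Then:

1) either $V_3=0$ and $V_4\ne0$, or $V_3\ne0$ and $V_4=3V_3^2$;

2) for every $n\ge3$ the $n$-th gap of (\ref{hill}) is closed for small $a$: $\lambda_n^+\equiv\lambda_n^-$.}

We turn to the potentials (\ref{list}). For them $(V_3,V_4)$ equals $(0,-\beta^2)$, $(0,\beta^2)$ and $(\beta,3\beta^2)$. These are exactly the values allowed by Lemma 5.1, and $\kappa\neq0$ in each case.

The corresponding equations have classical higher conservation laws \cite{DB,ZS}. Put $\partial=\partial_t+\partial_x$, $\bar\partial=\partial_t-\partial_x$ and $\varphi_j=\partial^j\varphi$. Equation (\ref{VG}) gives
$$
\bar\partial\varphi_1=-V',\qquad\bar\partial\varphi_2=-V''\varphi_1,\qquad
\bar\partial\varphi_3=-V''\varphi_2-V'''\varphi_1^2 .
$$
In the first two cases $V'''=V_4V'$, and $\bar\partial P+\partial Z=0$ holds with
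$$
P=\varphi_2^2+\tfrac14V_4\varphi_1^4,\qquad Z=V''\varphi_1^2 .
$$
In the third case $V'''=\beta V''+2\beta^2V'$ and $V^{(5)}=5\beta^2V'''-4\beta^4V'$. The same relation then holds with
$$
P=\varphi_3^2+\tfrac53\beta\varphi_2^3+5\beta^2\varphi_1^2\varphi_2^2+\tfrac13\beta^4\varphi_1^6,
$$
$$
Z=V''\varphi_2^2+2V'''\varphi_1^2\varphi_2+\tfrac12\big(5\beta^2V''-V^{(4)}\big)\varphi_1^4 .
$$

Substituting (\ref{sol}) and averaging, we get the conservation law
$\partial_T\langle P+Z\rangle=\partial_X\langle P-Z\rangle$ of (\ref{def}). In degree $0$ the operator $\partial$ acts as $\rho e^{-\eta}\partial_\theta$. The leading term of the density is therefore
$$
e^{-2j\eta}\bar P(E)+e^{(2-2j)\eta}\bar Z(E),\qquad\bar P=E+o(E),
$$
with $j=2$ or $j=3$. By (\ref{dens}), the functions $1,k,I_0,kI_0,H_0$ contain only the exponentials $e^{l\eta}$ with $|l|\le2$. Since $\bar P$ is analytic and not identically zero, we obtain:

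\statement{Lemma 5.2.}{For each of the potentials (\ref{list}) the deformed system has an additional conservation law on every domain ${\cal U}$.}

It remains to exclude all other potentials. Let the deformation for $V$ have an additional symmetry, and let $\tilde V$ be the potential (\ref{list}) with the same $V_3$ and $V_4$. By Lemma 5.2 and Corollary 2.1, Lemma 5.1 applies to $\tilde V$ as well. Suppose that
\begin{equation}\label{diff}
V-\tilde V=s\,\varphi^{n+2}+O(\varphi^{n+3}),\qquad s\ne0,\quad n\ge3 .
\end{equation}
Then $p-\tilde p=-(n+1)s\,y^n+\dots$, so $\rho-\tilde\rho=O(a^n)$ by (\ref{abel}). The equations and the initial data for $\Phi/a$ and $\tilde\Phi/a$ agree up to $O(a^n)$. Hence $\Phi-\tilde\Phi=O(a^{n+1})$ and
\begin{equation}\label{diff2}
V''(\Phi)-\tilde V''(\tilde\Phi)=s'a^n\cos^n\theta+O(a^{n+1}),\qquad s'=(n+1)(n+2)s .
\end{equation}

Pair the eigenvalue equation for $\lambda_n^\pm$ with the eigenfunction for $\tilde\lambda_n^\pm$ and use self-adjointness. This gives
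$$
\lambda_n^\pm-\tilde\lambda_n^\pm=\frac{n^2}{4}(\rho^2-\tilde\rho^2)
-s'a^n\big\langle(1\pm\cos n\theta)\cos^n\theta\big\rangle+O(a^{n+1}).
$$
Since $\langle\cos n\theta\,\cos^n\theta\rangle=2^{-n}$, subtraction yields
$$
(\lambda_n^+-\lambda_n^-)-(\tilde\lambda_n^+-\tilde\lambda_n^-)=-2^{1-n}s'a^n+O(a^{n+1}).
$$
The left-hand side is zero by Lemma 5.1, which is a contradiction. So $V$ and $\tilde V$ have the same Taylor series, and $V=\tilde V$. Together with Lemma 5.2 and Corollary 2.1 this proves the main Theorem.

\statement{Theorem 5.1.}{Let $V$ be real analytic with $V(0)=V'(0)=0$, $V''(0)=1$ and non-constant frequency $\rho(E)$. Consider the deformation (\ref{def}) of the Whitham system for (\ref{VG}) on any domain ${\cal U}$ described in Section 3. The following statements are equivalent:

1) the deformation has an additional conservation law;

2) the deformation has an additional symmetry;

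3) $V'$ is one of the functions (\ref{list}), so that (\ref{VG}) is the sine-Gordon, sinh-Gordon or Tzitz\'eica equation.}

For every other potential of this class, the deformed system therefore belongs to no Dubrovin--Zhang hierarchy, since such a hierarchy has infinitely many commuting flows with independent leading terms.

Finally, let $V$ be even, and assume only an additional approximate symmetry. By Proposition 4.1, $V_4=8\kappa\ne0$. Let $\tilde V$ be the sine-Gordon or sinh-Gordon potential with the same $V_4$. Both potentials satisfy (\ref{first}) with the same $\kappa$.

If $V\ne\tilde V$, then (\ref{diff}) holds with $n=2j$, $j\ge2$. By (\ref{abel}), $\rho-\tilde\rho=s''E^j+\dots$ with $s''\ne0$. It follows that
$$
J-\tilde J=O(E^{j+1}),\qquad c^2-\tilde c^2=js''E^j+\dots,\qquad
\Gamma-\tilde\Gamma=j(j+2)s''E^j+\dots
$$
On the other hand, (\ref{diff2}) gives $\Delta-\tilde\Delta=O(E^j)$ locally uniformly in $\lambda$. Hence $b-\tilde b=O(E^j)$ and $\rho Jb-\tilde\rho\tilde J\tilde b=O(E^{j+1})$. This contradicts (\ref{first}). The converse is contained in Theorem 5.1, and we arrive at:

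\statement{Theorem 5.2.}{Let $V$ be as in Theorem 5.1 and even. The deformation has an additional approximate symmetry if and only if (\ref{VG}) is the sine-Gordon or the sinh-Gordon equation.}

For example, for $V=\varphi^2/2\pm\varphi^4/4$ every additional symmetry of the Whitham system is already destroyed by the correction $\sigma_{(3)}$ of \cite{M2}.

The proofs of Theorems 3.1, 5.1 and 5.2 use analytic continuation to zero amplitude. They cover waves of any amplitude inside a non-degenerate well. They do not cover degenerate minima, rotational waves, or orbits that surround several equilibria.

\begin{thebibliography}{99}

\bibitem{M1} A.Ya. Maltsev, Whitham systems and deformations, arXiv:nlin/0509033.

\bibitem{M2} A.Ya. Maltsev, The deformations of Whitham systems and Lagrangian formalism, arXiv:nlin/0601050.

\bibitem{Wh} G.B. Whitham, {\it Linear and Nonlinear Waves}, Wiley, New York (1974).

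\bibitem{AB} M.J. Ablowitz, D.J. Benney, The evolution of multi-phase modes for nonlinear dispersive waves, {\it Stud. Appl. Math.} {\bf 49} (1970), 225--238.

\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{M3} A.Ya. Maltsev, The Lorentz-invariant deformation of the Whitham system for the non-linear Klein--Gordon equation, arXiv:nlin/0609071.

\bibitem{M4} A.Ya. Maltsev, The conservation of the Hamiltonian structures in the deformations of the Whitham systems, arXiv:0911.0607.

\bibitem{ZS} A.V. Zhiber, A.B. Shabat, Klein--Gordon equations with a nontrivial group, {\it Soviet Phys. Dokl.} {\bf 24} (1979), 607--609.

\bibitem{Ha} W.D. Hayes, Group velocity and nonlinear dispersive wave propagation, {\it Proc. Roy. Soc. London A} {\bf 332} (1973), 199--221.

\bibitem{Ge} E. Getzler, A Darboux theorem for Hamiltonian operators in the formal calculus of variations, {\it Duke Math. J.} {\bf 111} (2002), 535--560.

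\bibitem{AL} A. Arsie, P. Lorenzoni, Flat $F$-manifolds, Miura invariants and integrable systems of conservation laws, arXiv:1709.10300.

\bibitem{Du} B. Dubrovin, On Hamiltonian perturbations of hyperbolic systems of conservation laws, II: universality of critical behaviour, arXiv:math-ph/0510032.

\bibitem{Ya} D. Yang, Hamiltonian perturbations at the second order approximation, arXiv:2002.00823.

\bibitem{SK} D.V. Shaykin, A.M. Kamchatnov, Propagation of wave packets along large-scale background waves, arXiv:2303.16592.

\bibitem{Ka} A.M. Kamchatnov, Asymptotic integrability of nonlinear wave equations, arXiv:2407.04244.

\bibitem{Do} P. Dorey, Exact S-matrices, arXiv:hep-th/9810026.

\bibitem{Ka2} A.M. Kamchatnov, Evolution of instability fronts in sine-Gordon equation dynamics, arXiv:2609.04873.

\bibitem{LL} L.D. Landau, E.M. Lifshitz, {\it Mechanics}, 3rd ed., Pergamon, Oxford (1976).

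\bibitem{MW} W. Magnus, S. Winkler, {\it Hill's Equation}, Interscience, New York (1966).

\bibitem{CV} Y. Colin de Verdi\`ere, A semi-classical inverse problem II: reconstruction of the potential, in {\it Geometric Aspects of Analysis and Mechanics}, Birkh\"auser, Boston (2011).

\bibitem{GW} V. Guillemin, Z. Wang, Semiclassical spectral invariants for Schr\"odinger operators, {\it J. Differential Geom.} {\bf 91} (2012), 103--128.

\bibitem{Ts} S.P. Tsarev, On Poisson brackets and one-dimensional Hamiltonian systems of hydrodynamic type, {\it Soviet Math. Dokl.} {\bf 31} (1985), 488--491.

\bibitem{DB} R.K. Dodd, R.K. Bullough, Polynomial conserved densities for the sine-Gordon equations, {\it Proc. Roy. Soc. London A} {\bf 352} (1977), 481--503.

\end{thebibliography}

\end{document}
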